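\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand\Fil{\mathrm{Fil}}
\newcommand\pf{\mathrm{pf}}
\newcommand\sst{\mathrm{ss}}
\newcommand\A{\mathbb A}
\newcommand\J{\mathbb J}
\newcommand\Z{\mathbb Z}
\newcommand\cB{\mathcal B}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cO{\mathcal O}
\newcommand\cT{\mathcal T}
\newcommand\cU{\mathcal U}
\newcommand\fg{\mathfrak g}
\newcommand\fk{\mathfrak k}
\newcommand\fp{\mathfrak p}
\newcommand\sV{\mathsf V}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
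\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{On the scheme structure of the supersingular locus of the Siegel modular variety of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We stratify the supersingular locus of the Siegel modular variety of any genus without passing to the perfection. The strata are smooth, and each is an iterated torsor under explicit unipotent group schemes over an open subset of a projective Deligne-Lusztig variety. We also compute their normal bundles. The same holds for every basic Rapoport-Zink space of Hodge type with hyperspecial level. The unipotent groups can be nontrivial forms of vector groups. In particular, the product decomposition found by Shimada and Takamatsu after perfection holds for schemes in genus 3 and fails in genus 4.
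\end{abstract}

\section{Introduction}
Arithmetic intersection numbers on a Shimura variety are often computed on its supersingular, or basic, locus. The work of Kudla-Rapoport \cite{KR}, for instance, rests on the theorem of Vollaard-Wedhorn \cite{VW} that this locus is a union of Deligne-Lusztig varieties for $\GU(1,n-1)$. The cases with a description of this kind were classified by G\"ortz-He \cite{GH} (see also \cite{GHN}). For the Siegel modular variety they stop at genus 2.

Most results beyond these cases are proved on affine Deligne-Lusztig varieties, and so concern only the perfection. Shimada-Takamatsu \cite{ST} showed that in genus 3 and 4 the perfected supersingular locus is a disjoint union of products of Deligne-Lusztig varieties and affine spaces. Perfection forgets tangent spaces and multiplicities, so with an intersection problem in mind they asked for the actual scheme structure. The analogous question for $\GU(2,n-2)$, left open in \cite{FI}, was treated by Fox-Howard-Imai \cite{FHI} by a moduli-theoretic analysis special to that signature. In the Siegel case, Li-Oort \cite{LO} parametrized the irreducible components by flag type quotients, van der Geer-Harashita \cite{vdGH} constructed smooth models of them in genus 4, and Viehmann \cite{Vi26} described the points of $a$-number one in every genus. Here we give a stratification of the scheme itself, for every genus and for every unramified group of Hodge type.

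Let $k=\overline{\mathbb F}_p$, $\cO=W(k)$ and $L=\cO[1/p]$, with Frobenius $\sigma$. Let $G\subset\GL(\Lambda)$ be a closed connected reductive subgroup over $\Z_p$, and let $\mu$ be a cocharacter of $G_\cO$ with weights $0$ and $1$ on $\Lambda_\cO$. The Siegel case is $G=\GSp_{2n}$ with $\mu=(1^{(n)},0^{(n)})$. There $p$ is arbitrary; otherwise we assume $p>2$. Let $\breve\cM$ be the basic Rapoport-Zink formal scheme with hyperspecial level attached to these data \cite{RZ96,Kim,HP}, and let $\cM$ be its underlying reduced scheme. The group $\J$ of self-quasi-isogenies acts on both. Locally closed subsets of $\cM$ always carry the reduced structure.

\begin{theo}[Theorems \ref{orbit} and \ref{strat}]\label{A}
The scheme $\cM$ is a disjoint union of smooth irreducible locally closed subschemes, which $\J$ permutes with finitely many orbits. Each stratum $S$ is attached to a point of the Bruhat-Tits building of $\J$ and to a smooth projective Deligne-Lusztig variety $Y$ for the reductive quotient at that point. It has the following structure.
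\begin{enumerate}[(i)]
\item There is a tower $S=E_l\to\cdots\to E_0=Y^{\sst}$, where $Y^{\sst}\subset Y$ is the open semistable locus. Each $E_i\to E_{i-1}$ is a torsor under a smooth commutative group scheme on $Y$, given by the equation \eqref{group}.
\item The fibers of $S\to Y^{\sst}$ over $k$-points are affine spaces.
\item The tangent bundle of $S$ and its normal bundle in $\breve\cM\otimes k$ have filtrations whose graded pieces are the pull-backs of the homogeneous bundles \eqref{bundle}.
\end{enumerate}
\end{theo}

This stratification descends to the Siegel modular variety (Corollary \ref{global}). The method also gives information at the singular points of the supersingular locus.

\begin{theo}[Theorem \ref{branch}]
In the Siegel case of any genus, every $k$-point of $\cM$ is a smooth point of at least one irreducible component of $\cM$.
\end{theo}

In view of Theorem \ref{A} (ii), one might expect the strata to be affine space bundles. This is false, and it first fails in genus 4.

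\begin{theo}[Theorems \ref{three} and \ref{even}]
For $n=3$, the pieces of the decomposition of \cite{ST} are isomorphic as schemes to the products given there. For $n=4$, the four-dimensional pieces are not isomorphic to $Y'\times\A^2$ for any variety $Y'$. For every even $n\geq4$, there is a stratum of maximal dimension for which $S\to Y^{\sst}$ is not an affine space bundle over any nonempty open set.
\end{theo}

The obstruction is a curve $z_1=az_1^p+bz_2^p$ over the function field of $Y$. It is one of Russell's forms of the affine line \cite{Ru}, and it becomes trivial after perfection.

The proof goes as follows. We intersect the affine Deligne-Lusztig variety with an orbit of a parahoric subgroup, and solve its equations along the Moy-Prasad filtration. Such intersections go back to the semi-modules of \cite{dJO,Vi08} and were studied as perfect schemes in \cite{XZ,Nie}. The use of the filtration follows Goresky-Kottwitz-MacPherson \cite{GKM}. We carry out the induction over $p$-adic lifts of smooth rings with a lift of Frobenius, as in Zink's theory of windows \cite{Zi}. This produces a $p$-divisible group over a smooth scheme. The main point is that its Kodaira-Spencer map is triangular for the filtration, hence injective. An unramified universal homeomorphism onto a reduced scheme is an isomorphism, so the smooth scheme is a subscheme of $\cM$. Finally, we sort the points of $\cM$ by the nearest point of the building of $\J$, in the manner of Kempf \cite{Ke} and Kirwan \cite{Kir}.

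We do not determine the closures of the strata or their singularities. Nor do we claim that $Y^{\sst}$ is itself a Deligne-Lusztig variety.

\section{Preliminaries}
We write $Z^{\pf}$ for the perfection of $Z$. The symbol $\cong$ always denotes an isomorphism of schemes.

\subsection{Notation}\label{notation}
Fix a maximal torus and a Borel subgroup $T\subset B$ of $G$ over $\Z_p$. Let $W_0$ be the Weyl group, $N_T$ the normalizer of $T$, $K=G(\cO)$ and $\fg=\Lie G_\cO$. We may assume $\mu\in X_*(T)$. It is minuscule. For $x=gK$ set $\fk_x=\Ad(g)\fg$, and write $\fk_\lambda$ when $x=p^\lambda K$.

Let $\cB$ be the building of $G_{\mathrm{ad}}$ over $L$, and let $\sV=X_*(T_{\mathrm{ad}})_{\mathbb R}$ be its standard apartment. Fix an inner product on $\sV$ invariant under $W_0$ and $\sigma$. Each coset $gK$ gives a vertex of $\cB$. The vertex given by $p^\lambda K$ is the image of $\lambda$ in $\sV$, again written $\lambda$. The base alcove is defined by $0<\la\alpha,\cdot\ra<1$ for all positive roots $\alpha$, and $I$ is its Iwahori subgroup.

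Let $\tau\in N_T(L)\cap Kp^\mu K$ stabilize the base alcove. Set
$$\Phi=\tau\sigma,\qquad F=\Ad(\tau)\circ\sigma,\qquad \J=G(L)^F.$$
Then $\Phi$ acts on $G(L)/K$ and on $\cB$, and $\Phi(gx)=F(g)\Phi(x)$. The fixed set $\cB^\Phi$ is the building of $\J$. Each of its points is $\J$-conjugate to a point of the closed base alcove.

Fix a point $v\in\cB^\Phi$ in the closed base alcove. We recall some standard facts \cite{KP}. Let $P$ be the parahoric subgroup at $v$, with Moy-Prasad subgroups $P_r$. For $r\in\mathbb R$, let $\fp_r$ be the lattice spanned by the $p^j\fg_\alpha$ with $j-\la\alpha,v\ra\geq r$, where $\alpha$ is a root or $0$. All of these are $F$-stable. The group $\bar G=P/P_{0+}$ is reductive over $k$, with Frobenius endomorphism $F$. It acts on
$$V_r=\fp_r/\fp_{r+},$$
and $F$ acts on $V_r$ by a $p$-linear bijection. For $r>0$ there is an isomorphism $P_r/P_{r+}\to V_r$, $c\mapsto\bar c$, compatible with $P$ and $F$.

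Let $C$ be the tangent cone of $\cB$ at $v$. It is the union of the apartments $\bar g\sV$ for $\bar g\in\bar G$. Any two vectors of $C$ lie in a common apartment, where their inner product is computed. Let $D\subset\sV$ be the closed cone of directions from $v$ into the base alcove. It is a closed Weyl chamber for $\bar G$, fixed by the image $\bar B$ of $I$. The action of $\Phi$ on $C$ is also denoted by $F$.

Every $P$-orbit in $G(L)/K$ contains exactly one point $p^\lambda K$ with $\xi=\lambda-v\in D$. Its stabilizer $H=P\cap p^\lambda Kp^{-\lambda}$ maps onto the stabilizer $Q\supset\bar B$ of $\xi$. The roots of $Q$ are the roots $\alpha$ of $\bar G$ with $\la\alpha,\xi\ra\leq0$. Let $V_r^\xi\subset V_r$ be the sum of the weight spaces with $\la\alpha,\xi\ra\leq r$. It is the image of $\fp_r\cap\fk_\lambda$, and for $r>0$ also that of $P_r\cap H$.

\subsection{Rapoport-Zink Spaces}\label{RZ}
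Let $X=\{gK\mid g^{-1}\tau\sigma(g)\in Kp^\mu K\}$, a closed subscheme of the Witt vector affine Grassmannian. Let $\mathbb X$ be the $p$-divisible group with contravariant Dieudonn\'e module $(\Lambda_\cO,\tau\sigma)$, and let $\mathcal N$ be its reduced Rapoport-Zink space. By \cite[Proposition 3.11]{Zhu}, $\mathcal N^{\pf}$ is the space of Dieudonn\'e lattices in $\Lambda_L$. The scheme $\cM$ is the reduced closed subscheme of $\mathcal N$ whose points are the lattices
$$M_x=\tau\sigma(g)\Lambda_\cO,\qquad x=gK\in X(k),$$
and $x\mapsto M_x$ identifies $X$ with $\cM^{\pf}$.

The Hodge filtration at $x$ is $\Fil_x=pg\Lambda_\cO/pM_x$. Let $\cT$ be the tangent bundle of $\breve\cM\otimes k$, restricted to $\cM$. The Kodaira-Spencer map identifies it with the bundle whose fibers are
$$\cT_x=\fk_{\Phi x}/(\fk_{\Phi x}\cap\fk_x)\subset\Hom(\Fil_x,M_x/pg\Lambda_\cO).$$
In the Siegel case this is Grothendieck-Messing theory. In general it follows from the description of the complete local rings in \cite{Kim,HP}.

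\subsection{Frames}\label{frames}
Let $E=\Spec R$ be smooth over $k$. A \emph{frame} for $E$ is a $p$-adically complete flat $\cO$-algebra $A$ with $A/p=R$, together with a lift $\sigma$ of Frobenius. Frames exist. If $E'\to E$ is smooth and affine, then $A$ extends to a frame $A'$ for $E'$ which is formally smooth over $A$.

There is a unique $\sigma$-equivariant lift $A\to W(R^{\pf})$. So $g\in G(A[1/p])$ defines a morphism from $E^{\pf}$ to the loop group, with values $g(x)\in G(L)$ for $x\in E(k)$. For a subgroup $\Gamma\subset G(L)$, let $\Gamma(A)$ be the group of those $g$ whose values all lie in $\Gamma$. A \emph{derivation at $x$} is a continuous $\cO$-linear derivation $\partial\colon A\to\cO$ along the evaluation at $x$. It reduces to a tangent vector $\bar\partial\in T_xE$. We use the following facts.
\begin{enumerate}[(a)]
\item An element of $A[1/p]$ lies in $p^jA$ if all its values lie in $p^j\cO$. Hence $K(A)=G(A)$. Also, for $r>0$ and $c\in P_r(A)$, the map $\bar c\colon E\to V_r$ is a morphism. Indeed, it is read off from the leading terms of the entries of $c-1$ in a $T$-eigenbasis of $\Lambda_\cO$.
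\item For $r>0$, every morphism $\bar z\colon E\to V_r$ lifts to some $z\in P_r(A)$. One takes a product of root elements $x_\alpha(p^ja)$ and torus elements $\chi(1+p^ra)$ with $a\in A$. For this lift, $z^{-1}\partial z$ lies in $\fp_r$ and has class $d\bar z(\bar\partial)$. If $\bar z$ has values in $V_r^\xi$, we can take $z\in H(A)$.
\item Zariski locally on $E$, a morphism $\bar g$ to $\bar G$ (resp.\ $Q$) lifts to some $g\in P(A)$ (resp.\ $H(A)$). One uses root and torus coordinates on a translate of the big cell. For this lift, $g^{-1}\partial g$ lies in $\fp_0$ and has class $\bar g^{-1}d\bar g(\bar\partial)$.
\end{enumerate}

\begin{prop}\label{crystal}
Let $\gamma\in G(A[1/p])$ satisfy $\tau\sigma(\gamma)=\gamma p^\nu u$ with $\nu\in W_0\mu$ and $u\in G(A)$. Then there is a morphism $f\colon E\to\cM$ with $f(x)=\gamma(x)K$. For a derivation $\partial$ at $x$, the element $(\partial\gamma)\gamma(x)^{-1}$ lies in $\fk_{\Phi f(x)}$, and its class in $\cT_{f(x)}$ is $df(\bar\partial)$.
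\end{prop}
\begin{proof}
Set $\gamma'=\tau\sigma(\gamma)$ and $M=\gamma'\Lambda_A=\gamma p^\nu\Lambda_A$. We first show that $M$ is stable under the trivial connection $\nabla$ on $\Lambda_A[1/p]$. Let $\Omega$ be the module of continuous differentials of $A$ over $\cO$. We have to prove that $\theta=d\gamma'\cdot\gamma'^{-1}$ lies in
$$\mathfrak N=\Ad(\gamma')\fg_A\otimes_A\Omega.$$

Consider the operator $\Psi=\Ad(\tau)\circ\sigma^*$ on $\fg\otimes\Omega[1/p]$. Since $\nu$ is minuscule, $p\mathfrak N\subset\Ad(\gamma)\fg_A\otimes\Omega$. Since $\sigma^*\Omega\subset p\Omega$, it follows that $\Psi(\mathfrak N)\subset\mathfrak N$. We also have
$$\theta=\Psi(d\gamma\cdot\gamma^{-1}),\qquad\theta-d\gamma\cdot\gamma^{-1}=\Ad(\gamma')(u^{-1}du)\in\mathfrak N.$$
Thus $\theta\equiv\Psi^j\theta$ modulo $\mathfrak N$ for all $j$. The lattice $\fp_0$ is $F$-stable, so $\Psi(\fp_0\otimes\Omega)\subset p\,\fp_0\otimes\Omega$. Hence $\Psi^j\theta\to0$ and $\theta\in\mathfrak N$.

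The connection $\nabla$ is integrable and topologically quasi-nilpotent. The map $\tau\sigma$ is horizontal, and the image of $M$ under it spans $\gamma'\sigma(p^\nu)\Lambda_A$, which lies between $pM$ and $M$. So $M$ is a Dieudonn\'e crystal on $E$. Over a smooth $k$-scheme, Dieudonn\'e crystals are anti-equivalent to $p$-divisible groups \cite[Main Theorem 1]{dJ}. We obtain a $p$-divisible group on $E$, and the equality $M[1/p]=\Lambda_A[1/p]$ gives a quasi-isogeny to $\mathbb X_E$. The resulting morphism $E\to\mathcal N$ sends $x$ to $M_{\gamma(x)K}$. It factors through $\cM$ because $E$ is reduced.

The Hodge filtration is $p\gamma\Lambda_A/pM$, as one checks on $k$-points. For $e\in\Lambda$ we have $\nabla_\partial(p\gamma e)=(\partial\gamma)\gamma^{-1}\cdot p\gamma e$, and $(\partial\gamma)\gamma^{-1}$ preserves $M_{f(x)}$ because $M$ is $\nabla$-stable. This computes the Kodaira-Spencer map.
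\end{proof}

\section{The Parahoric Orbits}
Let $v$, $\lambda$, $\xi\in D$, $H$ and $Q$ be as in \S\ref{notation}. Write $\Phi(p^\lambda K)=p^{\lambda'}K$ and $\nu=\lambda'-\lambda$. The objects attached to $\lambda'$ are
$$\xi'=F\xi\in D,\qquad H'=F(H),\qquad Q'=F(Q).$$
We call $t=(v,\lambda)$ a \emph{type} if $\nu\in W_0\mu$. Let $\cM_t\subset\cM$ be the locally closed subscheme corresponding to $X\cap Pp^\lambda K/K$.

\begin{lemm}\label{points}
The scheme $\cM_t$ is nonempty if and only if $t$ is a type. In that case
$$\cM_t(k)=\{gH\in P/H\mid g^{-1}F(g)\in HH'\}.$$
\end{lemm}
\begin{proof}
Let $x\in\cM_t(k)$. Then $(x,\Phi x)=\gamma\cdot(K,p^\mu K)$ for some $\gamma\in G(L)$. Since $\mu$ is minuscule, $0$ and $\mu$ lie in the closure of a common alcove of $\sV$. Its Iwahori subgroup $I_1$ fixes both $K$ and $p^\mu K$. The decomposition $G(L)=PN_T(L)I_1$ gives
$$(x,\Phi x)=g\cdot(p^{\lambda_1}K,p^{\lambda_2}K),\qquad g\in P,\quad\lambda_2-\lambda_1\in W_0\mu,$$
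with $\lambda_1,\lambda_2$ in the closure of a common alcove. Using the Weyl group of $\bar G$, we may assume that this alcove lies in $v+D$. Then $\lambda_1=\lambda$ and $\lambda_2=\lambda'$. So $t$ is a type and $g^{-1}F(g)\in H'$. The converse is immediate.
\end{proof}

From now on $t$ is a type. The Deligne-Lusztig variety
$$Y=\{\bar gQ\in\bar G/Q\mid\bar g^{-1}F(\bar g)\in QQ'\}$$
consists of the $y$ for which $(y,Fy)$ lies in the closed orbit $\bar G/(Q\cap Q')\subset\bar G/Q\times\bar G/Q'$. It is smooth and projective. Its tangent space at $y$ is that of the fiber of $\bar G/(Q\cap Q')\to\bar G/Q'$ through $(y,Fy)$.

Zariski locally on $Y$ we can write $(y,Fy)=(\bar gQ,\bar gQ')$ for a morphism $\bar g$ to $\bar G$. Define subbundles $\cH_r=\bar gV_r^\xi$ and $\cH'_r=\bar gV_r^{\xi'}$ of the trivial bundle $V_{r,Y}$, and set
\begin{equation}\label{bundle}
\cL_r=\cH'_r/(\cH_r\cap\cH'_r)\qquad(r\in\mathbb R).
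\end{equation}
Thus $\cL_0$ is the tangent bundle of $Y$. We have $F(\cH_{r,y})=\cH'_{r,y}$. So for $r>0$ we can define a group scheme over $Y$ by
\begin{equation}\label{group}
\cU_r=\ker\bigl(F-1\colon V_{r,Y}/\cH_r\longrightarrow V_{r,Y}/(\cH_r+\cH'_r)\bigr).
\end{equation}
The homomorphism $F-1$ is smooth because $F$ has zero differential, and it is surjective by Lang's theorem. Hence $\cU_r$ is smooth and affine over $Y$, with Lie algebra $\cL_r$.

Let $0=r_0<r_1<\cdots$ be the jumps of the filtration of $P$, and write $P^i=P_{r_i}$. Fix $l$ with $P^{l+1}\subset H\cap H'$.

\begin{lemm}\label{graded}
Let $i\geq1$ and $c\in P^i$. Then $c\in HH'P^{i+1}$ if and only if $\bar c\in V_{r_i}^\xi+V_{r_i}^{\xi'}$.
\end{lemm}
\begin{proof}
The condition is clearly sufficient. For the converse we may assume $c=hh'$ with $h\in H$ and $h'\in H'$. Suppose $h\in P^j$ with $j<i$. Then $h'\in P^j$, and $h$ and $h'^{-1}$ have the same image in $P^j/P^{j+1}$. This image lies in $Q\cap Q'$ if $j=0$, and in $V_{r_j}^\xi\cap V_{r_j}^{\xi'}$ otherwise. These groups are generated by torus and root elements, so the image lifts to some $e\in H\cap H'\cap P^j$. Replacing $(h,h')$ by $(he^{-1},eh')$ increases $j$. We eventually reach $h,h'\in P^i$.
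\end{proof}

\begin{theo}\label{orbit}
Let $t$ be a type.
\begin{enumerate}[(i)]
\item The scheme $\cM_t$ is smooth. The projection $P/H\to\bar G/Q$ comes from a morphism $\pi\colon\cM_t\to Y$. It factors as $\cM_t=E_l\to\cdots\to E_0=Y$, where $E_i\to E_{i-1}$ is a torsor under $\cU_{r_i}$.
\item The bundle $\cT|_{\cM_t}$ has a decreasing filtration $(\cT^{\geq r})_{r\in\mathbb R}$ with graded pieces $\pi^*\cL_r$, and $\cT^{\geq0}$ is the tangent bundle of $\cM_t$. So the normal bundle has graded pieces $\pi^*\cL_r$ for $r<0$.
\item The scheme $\cM_t$ has pure dimension $\#\{\text{roots }\alpha\mid\la\alpha,\nu\ra=-1,\ \la\alpha,\xi'\ra\geq0\}$.
\end{enumerate}
\end{theo}
\begin{proof}
\emph{Step 1: construction of the tower.} Let $E_0$ be a small affine neighborhood of a given point of $Y$. We construct smooth affine schemes $E_i$, compatible frames $A_i$, and elements $g_i\in P(A_i)$ and $h_i\in H'(A_i)$ with the following properties.
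\begin{enumerate}[(1)]
\item We have $g_i^{-1}F(g_i)=c_ih_i$ with $c_i\in P^{i+1}(A_i)$.
\item The morphism $g_i\colon E_i^{\pf}\to P/HP^{i+1}$ is an immersion. Its image consists of the cosets over $E_0$ with $g^{-1}F(g)\in HH'P^{i+1}$.
\end{enumerate}
For $i=0$, choose $\bar g\colon E_0\to\bar G$ as above. Then $\bar h=\bar g^{-1}F(\bar g)$ has values in $Q'$. Let $g_0$ and $h_0$ be lifts as in \S\ref{frames} (c).

Suppose the data are given for $i-1$. Write $V=V_{r_i}$, and let $V^\circ$ be the $T$-stable complement of $V^\xi$ in $V$. The pull-back of $P/HP^{i+1}\to P/HP^i$ to $E_{i-1}^{\pf}$ is $(E_{i-1}\times V^\circ)^{\pf}$, through $z\mapsto g_{i-1}z$. For $z\in P^i$ we have
\begin{equation}\label{step}
(g_{i-1}z)^{-1}F(g_{i-1}z)=c'h_{i-1},\qquad c'\in P^i,\quad\bar c'=\bar c_{i-1}-\bar z+\bar hF(\bar z).
\end{equation}
Define the closed subscheme
$$E_i=\{(x,\bar z)\in E_{i-1}\times V^\circ\mid\bar c_{i-1}-\bar z+\bar hF(\bar z)\in V^\xi+V^{\xi'}\}.$$
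By Lemma \ref{graded}, its perfection is the subscheme described in (2). Multiplication by $\bar g$ identifies $E_i$ with the fiber of the homomorphism in \eqref{group} over the section $-\bar g\bar c_{i-1}$. So $E_i\to E_{i-1}$ is a $\cU_{r_i}$-torsor. In particular it is smooth and affine, and we extend $A_{i-1}$ to a frame $A_i$.

On $E_i$, write $\bar c_{i-1}-\bar z+\bar hF(\bar z)=a+a'$ for morphisms $a\colon E_i\to V^\xi$ and $a'\colon E_i\to V^{\xi'}$. Lift $\bar z+a$ to $z_i\in P^i(A_i)$ by \S\ref{frames} (b), and set $g_i=g_{i-1}z_i$. With $z=z_i$, the class $\bar c'$ in \eqref{step} is $a'+\bar hF(a)$, which has values in $V^{\xi'}$. Lift it to $h'\in(H'\cap P^i)(A_i)$ and set $h_i=h'h_{i-1}$. Then (1) and (2) hold.

\emph{Step 2: the morphism to $\cM$.} Set $g=g_l=g_0z_1\cdots z_l$ and $\gamma=gp^\lambda$. Then $g^{-1}F(g)\in H'(A_l)$. Write $\tau\sigma(p^\lambda)=p^{\lambda'}u_0$ with $u_0\in K$. We get
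$$\gamma^{-1}\tau\sigma(\gamma)=p^\nu u,\qquad u=p^{-\lambda'}g^{-1}F(g)p^{\lambda'}u_0\in G(A_l).$$
Proposition \ref{crystal} gives a morphism $f\colon E_l\to\cM$. By (2) and Lemma \ref{points}, $f$ is a universal homeomorphism onto the open part of $\cM_t$ lying over $E_0$.

\emph{Step 3: $f$ is unramified.} Let $\delta$ be a nonzero tangent vector at a $k$-point of $E_l$. Let $i$ be the least index for which its image in $E_i$ is nonzero. Lift $\delta$ to a derivation $\partial$. If $i>0$, we choose $\partial$ to vanish on $A_{i-1}$, which is possible since $A_l$ is formally smooth over $A_{i-1}$. Set $\omega=g^{-1}\partial g$. By Proposition \ref{crystal}, $df(\delta)=0$ if and only if $\omega\in\fk_\lambda$.

The factors $z_j$ with $j>i$ contribute elements of $\fp_{r_i+}$ to $\omega$, and $P^1$ acts trivially on $V_{r_i}$. Hence $\omega\in\fp_{r_i}$, and its class is $\bar g^{-1}d\bar g(\delta)$ if $i=0$ and $d\bar z_i(\delta)$ if $i>0$. In the first case the class is not in $V_0^\xi=\Lie Q$, because $Y\to\bar G/Q$ is an immersion. In the second case its $V^\circ$-component is the image of $\delta$ in the fiber of $E_i\to E_{i-1}$, which is nonzero. In both cases the class is not in $V_{r_i}^\xi$. Thus $\omega\notin\fk_\lambda$.

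A finite, radicial and unramified morphism is a closed immersion. Since $\cM_t$ is reduced, $f$ is an isomorphism onto its image.

\emph{Step 4: gluing.} The morphism $E_l\to E_i$ has sections \'etale locally. So a function on $E_i^{\pf}$ is regular on $E_i$ exactly when its pull-back is regular on $\cM_t$. The action of $\cU_{r_i}$ on $k$-points is left multiplication by $P^i$. Hence the towers do not depend on the choices made, and they glue over $Y$. This proves (i).

\emph{Step 5: tangent bundles.} Let $\cT_x^{\geq r}$ be the image of $\fp_r\cap\fk_{\Phi x}$ in $\cT_x$. On each chart, $\Ad(g)$ identifies $\cT$ with the trivial bundle with fiber $\fk_{\lambda'}/(\fk_{\lambda'}\cap\fk_\lambda)$, and it preserves each $\fp_r$. So the $\cT^{\geq r}$ are subbundles with graded pieces $\pi^*\cL_r$. Since $g^{-1}\partial g\in\fp_0$ for every $\partial$, the tangent bundle lies in $\cT^{\geq0}$. Both have rank $\sum_{r\geq0}\operatorname{rank}\cL_r$, which proves (ii).

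Finally, a root $\alpha$ occurs in $V_r$ exactly when $r\equiv\la\alpha,\xi'\ra$ modulo $\Z$. It contributes to $\cL_r$ when in addition $\la\alpha,\xi'\ra\leq r<\la\alpha,\xi\ra$. As $\nu$ is minuscule, this means $\la\alpha,\nu\ra=-1$ and $r=\la\alpha,\xi'\ra$. This proves (iii).
\end{proof}

\section{The Stratification}
For fixed $v$, the schemes $\cM_t$ partition $\cM$, but $\J$ does not preserve this partition. We now choose $v$ according to the point of $\cM$.

For $y=\bar gQ\in Y(k)$, set $\xi_y=\bar g\xi\in C$. We call $y$ \emph{semistable} if $(\eta,\xi_y)\leq0$ for every $F$-fixed $\eta\in C$. The $F$-fixed vectors are the $j\eta$ with $j\in\bar G^F$ and $\eta\in D^F$. We have
\begin{equation}\label{angle}
(j\eta,\xi_y)=(\eta,w\xi)\quad\text{if }y\in j\bar BwQ/Q.
\end{equation}

\begin{lemm}\label{open}
The semistable points form an open subset $Y^{\sst}$ of $Y$. If it is nonempty, then $Y$ is irreducible.
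\end{lemm}
\begin{proof}
Since $\eta,\xi\in D$, the number $(\eta,w\xi)$ weakly decreases as $w$ increases in the Bruhat order. So the complement of $Y^{\sst}$ is the intersection of $Y$ with a finite union of translates of Schubert varieties.

If $Y$ is reducible, then $Q$ lies in a proper $F$-stable parabolic subgroup $Q_1$ by \cite{BR}. Let $\eta$ be the sum of the coroots $\alpha^\vee$ of $\bar G$ for which $\alpha$ is not a root of $Q_1$. It is fixed by $F$ and by $Q_1$. Each such $\alpha$ has $\la\alpha,\xi\ra>0$, so $(\eta,\xi)>0$. By Lang's theorem, every $y\in Y(k)$ lies in $jQ_1/Q$ for some $j\in\bar G^F$. Then $(j\eta,\xi_y)=(\eta,\xi)>0$, so $y$ is not semistable.
\end{proof}

\begin{lemm}\label{connected}
For $y\in Y^{\sst}(k)$ and $r>0$, the group $\cU_{r,y}$ is isomorphic to a power of $\mathbb G_a$.
\end{lemm}
\begin{proof}
The group is smooth, commutative, unipotent and killed by $p$. So it suffices to show that it is connected. It is a quotient of the preimage $Z$ of $\cH_{r,y}+\cH'_{r,y}$ under the Lang isogeny $F-1$ of $V_r$.

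Suppose that $Z$ is disconnected. Then its push-out along some nonzero homomorphism $\varphi\colon V_r^F\to\mathbb F_p$ is a trivial cover of $\cH_{r,y}+\cH'_{r,y}$. Extend $\varphi$ to a linear form on $V_r$. The push-out is the Artin-Schreier cover $w^p-w=\varphi(z)$. Hence $\varphi$ vanishes on $\cH_{r,y}$.

We now use Kempf's argument \cite{Ke}. Each $\eta\in C$ defines an increasing filtration of $V_r$ by weights. Let $m(\eta)$ be the least index at which $\varphi$ does not vanish. On each apartment, $m$ is the minimum of a nonempty set of weights of $V_r$. So $m$ is concave and positively homogeneous, and only finitely many such sets of weights occur. Therefore $m(\eta)-\frac12|\eta|^2$ attains its maximum on $C$, at a point $\eta_0$ which is unique by strict concavity. Since $m$ is $F$-invariant, $\eta_0$ is $F$-fixed.

In an apartment containing $\eta_0$ and $\xi_y$, we have $m(\eta_0+s\xi_y)\geq m(\eta_0)+s\,m(\xi_y)$ for $s>0$. Letting $s\to0$, maximality gives $(\eta_0,\xi_y)\geq m(\xi_y)$. But $m(\xi_y)>r>0$, because $\varphi$ vanishes on $\cH_{r,y}$. This contradicts semistability.
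\end{proof}

Set $S_t=\pi^{-1}(Y^{\sst})\subset\cM_t$. The \emph{strata} are the nonempty translates $jS_t$ with $j\in\J$.

\begin{theo}\label{strat}
The strata form a partition of $\cM$ into smooth irreducible locally closed subschemes, and there are finitely many $\J$-orbits of them. The fibers of $S_t\to Y^{\sst}$ over $k$-points are affine spaces.
\end{theo}
\begin{proof}
The set $\cB^\Phi$ is closed and convex in the CAT(0) space $\cB$. So every $x\in\cM(k)$ has a unique nearest point $v(x)\in\cB^\Phi$. We have $v(x)=v$ exactly when the segment from $v$ to $x$ makes no acute angle with a segment in $\cB^\Phi$. For $x\in\cM_t(k)$, the tangent vector of this segment is $\xi_{\pi(x)}$. The tangent vectors of $\cB^\Phi$ at $v$ are the $F$-fixed vectors of $C$. Hence
$$S_t(k)=\{x\in\cM_t(k)\mid v(x)=v\}.$$
Thus the strata are the classes of points which have the same nearest point and lie in the same orbit of its parahoric subgroup. They form a partition.

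The strata are smooth by Theorem \ref{orbit}. By Lemma \ref{connected}, a fiber over a $k$-point is a tower of torsors under vector groups over affine schemes, hence an affine space. Irreducibility now follows from Lemma \ref{open}.

The finiteness theorem of Rapoport-Zink \cite{RZ99} states that the points of the extended building which $\Phi$ moves by a bounded distance lie within a bounded distance of the building of $\J$. So $|\xi|$ is bounded on the types with $S_t\neq\emptyset$. This leaves finitely many images of $\lambda$ in $\sV$. The point $v$ is determined by this image and by the facet of $v$. Indeed, semistability forces $\xi$ to be orthogonal to all $F$-fixed vectors parallel to that facet. Finally, let $(v,\lambda)$ and $(v,\lambda+\zeta)$ be types with $\zeta$ central. Then $\sigma\zeta-\zeta$ is central and lies in the coroot lattice, so it is zero. Thus $p^\zeta\in\J$ carries one stratum to the other.
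\end{proof}

\section{The Case of Arbitrary Genus}
From now on, $G=\GSp_{2n}$ and $\mu=(1^{(n)},0^{(n)})$. We have $\sV=\mathbb R^n$, with roots $\pm e_a\pm e_b$ $(a\neq b)$ and $\pm2e_a$, and coroot lattice $\Z^n$. The base alcove is $\frac12>v_1>\cdots>v_n>0$. Its walls, in this order, give the reflections $s_0,\ldots,s_n$. We have
$$\Phi(v_1,\ldots,v_n)=(\tfrac12-v_n,\ldots,\tfrac12-v_1).$$
The condition $\nu\in W_0\mu$ says that all coordinates of $\xi'-\xi$ are $\pm\frac12$. By \cite{LO}, $\cM$ has pure dimension $\lfloor n^2/4\rfloor$.

\begin{coro}\label{global}
For sufficiently small level prime to $p$, the supersingular locus of the Siegel modular variety of genus $n$ is a finite disjoint union of smooth subvarieties, each isomorphic to some $S_t$.
\end{coro}
\begin{proof}
By \cite[Theorem 6.30]{RZ96}, the locus is a finite disjoint union of quotients $\Gamma\backslash\cM$, with $\Gamma\subset\J$ discrete and cocompact. The strata have open stabilizers and quasi-compact closures, so they fall into finitely many $\Gamma$-orbits. For small enough level, every nontrivial element of $\Gamma$ moves the closure of each stratum off itself. Each stratum then embeds in the quotient.
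\end{proof}

The subschemes used in the next proof are close in spirit to Harashita's normal forms of supersingular Dieudonn\'e modules \cite{Ha}.

\begin{theo}\label{branch}
Every $x\in\cM(k)$ is a smooth point of some irreducible component of $\cM$.
\end{theo}
\begin{proof}
Take $v$ in the interior of the base alcove, so that $P=I$. The vector $\eta=(n-1,n-3,\ldots,1-n)$ is $F$-fixed, so $p^\eta\in\J$. For $j\geq0$, let $t=(v,\lambda)$ be the type with $p^{j\eta}x\in\cM_t$. Then $\lambda$ is the image of $p^{j\eta}x$ under the retraction $\cB\to\sV$ centered at the base alcove. The retraction does not increase distances. So $\lambda-j\eta$, and hence $\xi'-j\eta$, is bounded independently of $j$.

The roots with $\la\alpha,\nu\ra=-1$ are the $\varepsilon_a+\varepsilon_b$ with $a\leq b$, where $\varepsilon_a=-2\nu_ae_a$. From $\nu=F\xi-\xi$ we get $\nu_a=\nu_{n+1-a}$. So the numbers $\la\varepsilon_a,\eta\ra$ are $n-1,n-3,\ldots,1-n$ in some order. Exactly
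$$\frac12\Bigl(\frac{n(n+1)}2-\Bigl\lceil\frac n2\Bigr\rceil\Bigr)=\Bigl\lfloor\frac{n^2}4\Bigr\rfloor$$
of the roots $\varepsilon_a+\varepsilon_b$ are positive on $\eta$. For large $j$ they are positive on $\xi'$. By Theorem \ref{orbit}, $p^{-j\eta}\cM_t$ is then a smooth locally closed subscheme of dimension $\dim\cM$ through $x$. Its connected component containing $x$ is open in an irreducible component of $\cM$.
\end{proof}

\section{The Case of Genus 3}\label{genus3}
We first locate the pieces of \cite{ST} among the $\cM_t$. Up to the action of $\J$, each piece is the injective image $Z(w)\subset X$ of a subvariety $Y(w)$ of the affine flag variety. By \cite[Lemmas 3.3 and 4.2]{ST} and their proofs, $Y(w)$ maps onto a classical Deligne-Lusztig variety $Y(e)\subset P/I$, with perfected affine spaces as fibers. This map is a composite of steps along distinct simple reflections $s_{i_1},\ldots,s_{i_q}$. Each step replaces an alcove by an adjacent alcove of that type. Therefore
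\begin{equation}\label{locate}
Z(w)\subset Pp^\lambda K/K,\qquad p^\lambda K=s_{i_q}\cdots s_{i_1}K.
\end{equation}
In all the cases below $\lambda-v\in D$. Then $\pi$ restricts on $Z(w)$ to the map to $Y(e)$ followed by $P/I\to\bar G/Q$.

For $n=3$, the pieces are points and the translates of $Z(s_0\tau)$ and $Z(s_0s_1s_0\tau)$ \cite[Theorem 3.4]{ST}. We regard them as reduced subschemes of $\cM$, and $Y(e)$ as a smooth subvariety of $\bar G/\bar B$. The following result should be compared with the ruled surfaces of \cite[\S9.4]{LO}.

\begin{theo}\label{three}
We have $Z(s_0\tau)\cong Y(s_0\tau)$ and $Z(s_0s_1s_0\tau)\cong Y(s_1\tau)\times\A^1$.
\end{theo}
\begin{proof}
For $r>0$, a root $\alpha$ can occur in $V_r/V_r^\xi$ only if $\la\alpha,\xi\ra>1$. Also, if $Q\cap Q'=\bar B$, then $Y\cong\{\bar g\bar B\mid\bar g^{-1}F(\bar g)\in Q'\}$.

For $s_0\tau$, we have $v=(\frac12,\frac14,0)$ and $\lambda=0$. Then $Q$ and $Q'$ correspond to $s_3$ and $s_0$. So $Y$ is the closure of $Y(s_0\tau)$. No root has $\la\alpha,\xi\ra>1$. Hence $\cM_t\cong Y$, which gives the first claim.

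For $s_0s_1s_0\tau$, the steps are along $s_0,s_3$. Thus $v=(\frac14,\frac14,\frac14)$ and $\lambda=(1,0,0)$, so that
$$\xi=(\tfrac34,-\tfrac14,-\tfrac14),\qquad\xi'=(\tfrac14,\tfrac14,-\tfrac34).$$
Now $Q$ and $Q'$ correspond to $s_2$ and $s_1$, and $Y$ is the closure of the affine curve $Y(s_1\tau)$. The only root with $\la\alpha,\xi\ra>1$ is $2e_1$. It occurs for $r=\frac12$ and lies in $V_{1/2}^{\xi'}$. So $\cU_{1/2}$ is a homogeneous line bundle, and $\cM_t$ is a torsor under it. The curve $Y(s_1\tau)$ lies in the open Schubert cell \cite[Corollary 2.5]{Lu}. Hence the line bundle and the torsor are trivial over it.

Finally, $Z(s_0s_1s_0\tau)$ is all of $\pi^{-1}(Y(s_1\tau))$, since an injective map of perfected affine lines is surjective.
\end{proof}

\section{The Case of Even Genus $\geq4$}
Let $n=2m\geq4$ and $v=(\frac12^{(m)},0^{(m)})$. Define $t=(v,\lambda)$ by
$$\xi=(-d_m,\ldots,-d_1,c_1,\ldots,c_m),\qquad\{c_i,d_i\}=\Bigl\{\frac{m-i}2,\frac{m-i+1}2\Bigr\},\quad c_i\in\Z,$$
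and $\lambda=v+\xi\in\Z^n$. The vector $\xi'$ is obtained by exchanging $c$ and $d$, so $t$ is a type. With $\varepsilon_a$ as in the proof of Theorem \ref{branch}, the numbers $2\la\varepsilon_a,\xi'\ra$ are $-m,\ldots,m-1$. Hence $\dim\cM_t=m^2=\dim\cM$ and $\dim Y=m$.

The derived group of $\bar G$ is $\Sp(N_0)\times\Sp(N_1)$ with $\dim N_i=2m$. We number the factors so that $\xi$ has the weight $m/2$ on $N_1$. The Frobenius is induced by $p$-linear symplectic bijections $F\colon N_0\to N_1$ and $F\colon N_1\to N_0$. A point of $\bar G/Q$ is a sequence $(\ell_1,\ldots,\ell_m)$ of isotropic subspaces $\ell_i\subset N_{i\bmod2}$ with $\dim\ell_i=i$ and $\ell_i\subset\ell_{i+2}$. Here $\ell_i$ carries the $i$ lowest weights of $\xi_y$. The variety $Y$ is given by
$$\ell_i\subset F\ell_{i+1},\qquad F\ell_i\subset\ell_{i+1}\qquad(1\leq i<m).$$

We have $Q\cap Q'=\bar B$, and $Q'$ corresponds to $m$ commuting simple reflections, one from each $F$-orbit. So $Y$ is the closure of a Deligne-Lusztig variety of Coxeter type.

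\begin{lemm}\label{lines}
This Deligne-Lusztig variety of Coxeter type is contained in $Y^{\sst}$. Every morphism $\A^1\to Y^{\sst}$ is constant.
\end{lemm}
\begin{proof}
A variety of Coxeter type lies in the open Schubert cell of every $F$-stable Borel subgroup \cite[Corollary 2.5]{Lu}. The longest element acts by $-1$, so \eqref{angle} gives $(j\eta,\xi_y)=-(\eta,\xi)\leq0$ on it.

Let $y\in Y^{\sst}(k)$. If $\ell_j$ were $F^2$-stable, the pair $(\ell_j,F\ell_j)$ would define an $F$-fixed vector $\eta$ with $(\eta,\xi_y)=\sum_{i\leq j}(c_i+d_i)>0$. So no $\ell_j$ is $F^2$-stable, and $F\ell_{j+1}=\ell_j+F^2\ell_j$. If $e$ spans $\ell_1$, it follows that
$$F^{j-1}\ell_j=\operatorname{span}(e,F^2e,\ldots,F^{2j-2}e).$$
In particular, $\ell_1$ determines $y$.

For $j=m$ this space is Lagrangian and not $F^2$-stable. So $e$ is orthogonal to $F^{2i}e$ for $i<m$, but not to $F^{2m}e$. The Gram matrix of $e,F^2e,\ldots,F^{4m-2}e$ is therefore invertible. Hence $\ell_1$ lies in no $F^2$-stable hyperplane. In $F^2$-rational coordinates, it lies in the standard torus of $\mathbb P(N_1)$. Every morphism from $\A^1$ to a torus is constant.
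\end{proof}

\begin{prop}\label{wound}
Let $\kappa'$ be a finite separable extension of $\kappa=k(Y)$. There is no dominant $\kappa'$-morphism from an affine space to $S_t\times_Y\Spec\kappa'$.
\end{prop}
\begin{proof}
The first positive jump is $r_1=\frac12$. The weights of $V=V_{1/2}$ are the roots $\pm e_a\pm e_b$ with $a\leq m<b$, and they form one Weyl orbit. So $V$ is the irreducible representation of bilinear forms on $N_1\times N_0$. By Schur's lemma, we can scale this identification so that
$$(Fz)(Fx_0,Fx_1)=z(x_1,x_0)^p\qquad(x_0\in N_0,\ x_1\in N_1).$$
The space $\ell_1\otimes\ell_2$ has weight $\frac12-m<-\frac12$. Hence $\cH_{1/2}$ vanishes on $\ell_1\times\ell_2$, and $\cH'_{1/2}$ vanishes on $F\ell_2\times F\ell_1$. Both vanish on $\ell_1\times F\ell_1$.

Over $\kappa$, choose a basis $e$ of $\ell_1$ and a basis $Fe,e'$ of $\ell_2$. Since $\ell_1\subset F\ell_2$, we can write $e=aF^2e+bFe'$. A point $z$ of $\cU_{1/2}$ satisfies $(Fz-z)(e,Fe)=0$. So $z\mapsto(z(e,Fe),z(e,e'))$ defines a homomorphism
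$$\rho\colon\cU_{1/2,\kappa}\longrightarrow\mathcal R=\{(z_1,z_2)\in\mathbb G_{a,\kappa}^2\mid z_1=az_1^p+bz_2^p\}.$$
The elements of $V^F$ give points of $\cU_{1/2,\kappa}$ and span $V$. Hence $\rho\neq0$.

We claim that $a$ and $b$ are linearly independent over $\kappa^p$. Otherwise $\ell_1$ is spanned by a vector in $F(N_0\otimes\kappa)$, and then $\ell_1\colon Y\to\mathbb P(N_1)$ has zero differential. But the tangent space of $Y$ is that of a fiber of $\bar G/\bar B\to\bar G/Q'$. This fiber contains the line along which $\ell_1$ moves inside $F\ell_2$, so the differential is nonzero. This proves the claim. Since $\kappa'/\kappa$ is separable, $a$ and $b$ remain independent over $\kappa'^p$.

It follows that every $\kappa'$-morphism $\A^1\to\mathcal R$ is constant. Indeed, suppose $z_1,z_2$ are polynomials whose larger degree is $d\geq1$, with coefficients $u_1,u_2$ in degree $d$. The terms of degree $pd$ give $au_1^p+bu_2^p=0$, which is impossible. As $\kappa'$ is infinite, every morphism from an affine space to $\mathcal R_{\kappa'}$ is constant.

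Now suppose that an affine space dominates $S_t\times_Y\Spec\kappa'$. Then it dominates the torsor $E_1\times_Y\Spec\kappa'$, which has a rational point and so is isomorphic to $\cU_{1/2,\kappa'}$. Then $\rho$ is constant, a contradiction.
\end{proof}

\begin{theo}\label{even}
Set $d=m^2-m$. The morphism $S_t\to Y^{\sst}$ is smooth, and its fibers over $k$-points are isomorphic to $\A^d$. However, no nonempty open subscheme of $S_t$ is isomorphic to $Y'\times\A^d$ for a variety $Y'$. In particular, for $n=4$, the piece $Z(s_0s_1s_2s_0s_1s_0\tau)$ of \cite[Theorem 4.3]{ST} is not isomorphic to $Y'\times\A^2$ for any $Y'$.
\end{theo}
\begin{proof}
The first assertion follows from Theorems \ref{orbit} and \ref{strat}. By constructibility, it implies that the generic fiber of $\pi$ is geometrically irreducible.

Suppose that $U\cong Y'\times\A^d$ is a nonempty open subscheme of $S_t$. By Lemma \ref{lines}, $\pi|_U$ factors through a morphism $Y'\to Y$. This morphism is smooth because $\pi$ is, and $\dim Y'=m=\dim Y$. So it is \'etale, and $\kappa'=k(Y')$ is finite and separable over $\kappa$. The generic fiber $\A^d_{\kappa'}$ of $U\to Y'$ is then open, hence dense, in $S_t\times_Y\Spec\kappa'$. This contradicts Proposition \ref{wound}.

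Let $n=4$ and $w=s_0s_1s_2s_0s_1s_0\tau$. The steps in \cite[Lemma 4.2]{ST} are along $s_0,s_4,s_1,s_3,s_2$, and they end at $Y(s_0s_3\tau)$. So \eqref{locate} gives $\lambda=(0,0,1,0)$ and $\xi=(-\frac12,-\frac12,1,0)$, which is our type. Here $Q'$ corresponds to $\{s_0,s_3\}$, so $Y(s_0s_3\tau)$ is the variety of Coxeter type in Lemma \ref{lines}. Thus $Z(w)\subset S_t$. It is locally closed of dimension $4$, hence open in $S_t$, and the last assertion follows.
\end{proof}

\end{document}
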